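\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bfe}[1]{\textbf{\emph{#1}}}
\newcommand{\VCG}{\mathit{VCG}}

\title{Short Proofs of Undominance for Groves Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Groves mechanism that never runs a deficit usually collects a surplus, which
is lost to the agents. Guo, Markakis, Apt and Conitzer asked which of these
mechanisms cannot be improved upon. Their main theorem concerns multi-unit
auctions with unit demand: an anonymous linear mechanism is undominated,
individually or collectively, exactly when it is an Optimal-in-Expectation
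Linear (OEL) mechanism. They also proved that VCG is collectively undominated
for a public project with equal cost shares.

We give simpler, self-contained proofs of both theorems. The original proofs of
undominance symmetrize a competing mechanism and then run several backward
inductions. We replace all of this by a classical alternating sum over the
vertices of a suitably chosen box of type profiles. For the converse, we test
the mechanism against one vector of evenly spaced bids.
\end{abstract}

\section{Introduction}

When a group of agents shares out goods that it already owns, or decides on a
joint project, payments serve only to make the agents truthful. Money left over
at the end is wasted. Groves mechanisms \citep{Groves73} choose an efficient
outcome and are strategy-proof, but in general they cannot avoid both waste and
deficits. So one looks for non-deficit Groves mechanisms that are
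\emph{undominated}. This can be understood from the point of view of each agent
(\emph{individual} undominance) or of the group (\emph{collective}
undominance).

\citet{GMAC13} studied both notions. Their main theorem states that, in
multi-unit auctions with unit demand, the anonymous linear mechanisms that are
undominated in either sense are precisely the OEL mechanisms of \citet{GC10}.
A second theorem states that VCG is collectively undominated in the public
project problem with equal participation costs. The difficulty in both is that
a competing mechanism is arbitrary: it need not be anonymous, linear or
continuous.

We handle this by looking only at the total amount that the competitor saves.
This amount is nonnegative, and it is zero wherever the given mechanism wastes
nothing. Moreover, on any box of type profiles, its sum over the even vertices
equals its sum over the odd vertices. Our main observation is that every bid
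profile is an even vertex of a box at all of whose odd vertices a given OEL
mechanism wastes nothing. So the competitor saves nothing.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:box} the
alternating sum identity. In Section~\ref{sec:auction} we prove the
characterization of the OEL mechanisms, that is, Theorems~5.1 and~5.3 and
Corollary~5.5 of \citet{GMAC13}.\footnote{We use the numbering of the arXiv
version of that paper.} In Section~\ref{sec:project} we prove their Theorem~6.2
on public projects, and note that with three or more agents it fails for every
choice of unequal shares. No proof relies on an outside result.

\subsection{Related work}

Returning part of the VCG revenue to the agents was proposed by
\citet{Bailey97} and \citet{Cavallo06}. Linear schemes for auctions were
optimized in the worst case by \citet{GC09} and \citet{Moulin09}, and in
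expectation by \citet{GC10}. Testing a linear scheme for deficits at the extreme
bid profiles comes from this line of work. The substance of our
Lemma~\ref{lem:oel}, which computes the surplus of an OEL mechanism, is also
known \citep{GC10,GMAC13}. We prove it to keep the paper self-contained. Later
papers describe the undominated members of other classes of mechanisms
\citep{Sprumont13,AV21,MT26}.

The identity of Section~\ref{sec:box} is the cubical array argument of
\citet{Walker80}. A differential counterpart is due to \citet{LM80}. Its usual
purpose is to decide whether exact budget balance is possible
\citep[see also][]{MS16}. Our contribution is to combine it with nonnegativity
and to find boxes on which it proves undominance.

The closest work is that of \citet{GMAC13} and its precursor \citep{ACGM08}. We
know of no other proofs of the two theorems. We keep their starting point, that
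a dominating mechanism must be balanced wherever the dominated one is. From
there \citet{GMAC13} follow \citet{Moulin86} and average over permutations, to
reduce to anonymous competitors. They then use five backward inductions on the
number of repeated bids: three for auctions (one is omitted as similar) and two
for the public project. For the converse they list $n+1$ candidates for the
minimal surplus and select one by a Lebesgue measure argument. None of these
steps is needed below.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groves mechanisms}

Let $N=\{1,\ldots,n\}$, with $n\ge2$, be the set of agents. Agent $i$ has a type
$\theta_i\in\Theta_i$ and values a decision $d$ at $v_i(d,\theta_i)$. For each
type profile $\theta$, let $f(\theta)$ be a decision maximizing
$\sum_i v_i(d,\theta_i)$. The \bfe{VCG mechanism} selects $f(\theta)$ and charges
agent $i$
\[
\VCG_i(\theta):=\max_d\sum_{j\ne i}v_j(d,\theta_j)-\sum_{j\ne i}v_j(f(\theta),\theta_j).
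\]
We put $\VCG:=\sum_i\VCG_i$. A \bfe{Groves mechanism}
$\mathbf r=(r_1,\ldots,r_n)$ does the same, but also returns an amount
$r_i(\theta_{-i})$ to agent $i$. Here $r_i$ is any real function of the other
agents' types. The \bfe{surplus} of $\mathbf r$ is
\[
T(\theta):=\VCG(\theta)-\sum_{i}r_i(\theta_{-i}),
\]
and $\mathbf r$ is \bfe{non-deficit} if $T\ge0$ everywhere.

\subsection{Dominance relations}

Let $\mathbf r$ and $\mathbf r'$ be non-deficit Groves mechanisms, with surpluses
$T$ and $T'$. Then
\begin{itemize}
\item $\mathbf r'$ \bfe{individually dominates} $\mathbf r$ if $r_i'\ge r_i$
everywhere for all $i$, and $\mathbf r'\ne\mathbf r$;
\item $\mathbf r'$ \bfe{collectively dominates} $\mathbf r$ if $T'\le T$
everywhere, and $T'\ne T$.
\end{itemize}
A non-deficit Groves mechanism is \bfe{undominated}, in either sense, if no
non-deficit Groves mechanism dominates it in that sense. Individual dominance
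implies collective dominance, so collective undominance implies individual
undominance.

If $\mathbf r$ is individually undominated, then
\begin{equation}\label{eq:inf}
\inf_{\theta_i\in\Theta_i}T(\theta_i,\theta_{-i})=0
\qquad\text{for all $i$ and $\theta_{-i}$,}
\end{equation}
since a positive infimum could be added to $r_i(\theta_{-i})$ without causing a
deficit. This is the surplus guarantee idea of \citet{Cavallo06}, as used by
\citet{GMAC13}.

\section{Alternating sums over a box}\label{sec:box}

Given profiles $\theta$ and $a$ and a set $S\subseteq N$, let $\theta^S$ be the
profile in which agent $i$ reports $a_i$ if $i\in S$ and $\theta_i$ otherwise.
These profiles are the vertices of the (possibly degenerate) box with opposite
corners $\theta=\theta^\emptyset$ and $a=\theta^N$.

\begin{lemma}[\citealp{Walker80}]\label{lem:box}
If $F$ has the form $F(\theta)=\sum_i\Delta_i(\theta_{-i})$, then for all
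$\theta$ and $a$
\[
\sum_{S\subseteq N}(-1)^{|S|}F(\theta^S)=0 .
\]
\end{lemma}

\begin{proof}
For $i\notin S$, the term $\Delta_i$ takes the same value at $\theta^S$ and at
$\theta^{S\cup\{i\}}$, and these two vertices have opposite signs.
\end{proof}

Call a function $F$ of this form a \bfe{gain} over $\mathbf r$ if $0\le F\le T$
everywhere. If $\mathbf r'$ collectively dominates $\mathbf r$, then $T-T'$ is a
nonzero gain, with $\Delta_i=r_i'-r_i$. So to prove that a non-deficit mechanism
is collectively undominated, it suffices to show that every gain over it is
zero.

\section{Multi-unit auctions with unit demand}\label{sec:auction}

There are $m$ identical units, where $1\le m<n$. Each agent wants one unit and
values it at $\theta_i\in[L,U]$, where $L<U$. We write $[x]_j$ for the $j$th
highest entry of a vector $x$. The $m$ highest bidders win, and
$\VCG(\theta)=m[\theta]_{m+1}$. With the conventions $[\theta]_0:=U$ and
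$[\theta]_{n+1}:=L$, the bids cut $[L,U]$ into $n+1$ \bfe{gaps}, of lengths
\[
g_j(\theta):=[\theta]_j-[\theta]_{j+1}\qquad(0\le j\le n).
\]

A Groves mechanism is \bfe{anonymous and linear} if there are constants
$c_0,\ldots,c_{n-1}$ with
$r_i(\theta_{-i})=c_0+\sum_{j=1}^{n-1}c_j[\theta_{-i}]_j$ for all $i$. Put
\[
\sigma:=c_1+\cdots+c_{n-1},\qquad
b_j:=\frac{(j-1)!\,(n-j-1)!}{(m-1)!\,(n-m-1)!}\quad(1\le j\le n-1).
\]
For each $k\in\{0,\ldots,n\}$, the next two conditions single out one such
mechanism. First, for $1\le j\le n-1$ with $j\ne k$,
\begin{equation}\label{eq:A}
c_j=\begin{cases}
(-1)^{m-j}\,b_j&\text{if }k<j\le m,\\
(-1)^{m-j-1}\,b_j&\text{if }m<j<k,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Second, the remaining coefficients are fixed by
\begin{equation}\label{eq:B}
\begin{cases}
c_0=U(m/n-\sigma)&\text{if }k=0,\\
c_0=0\text{ and }\sigma=m/n&\text{if }0<k<n,\\
c_0=L(m/n-\sigma)&\text{if }k=n.
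\end{cases}
\end{equation}
When $k-m$ is odd, this is the \bfe{OEL mechanism} with index
$k$.\footnote{\citet{GMAC13} write $b_j$ as
$\binom{n-j-1}{n-m-1}/\binom{m-1}{j-1}$ for $j\le m$ and as
$\binom{j-1}{m-1}/\binom{n-m-1}{n-j-1}$ for $j>m$. Cancelling the factor
$|m-j|!$ gives our expression in both cases.} The index $k=m+1$ gives the
Bailey-Cavallo mechanism.

We first check that these formulas just say that the surplus is proportional to
one gap. After that we shall not need to compute with them again.

\begin{lemma}\label{lem:oel}
The surplus $T$ of an anonymous linear Groves mechanism is a constant multiple
of $g_k$ if and only if \eqref{eq:A} and \eqref{eq:B} hold. The constant is then
positive if $k-m$ is odd and negative if $k-m$ is even.
\end{lemma}

\begin{proof}
The bid $[\theta_{-i}]_j$ equals $[\theta]_{j+1}$ for the $j$ highest bidders $i$
and equals $[\theta]_j$ for the other $n-j$. So, with $c_n:=0$,
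\[
T(\theta)=m[\theta]_{m+1}-nc_0-\sum_{j=1}^n\bigl((j-1)c_{j-1}+(n-j)c_j\bigr)[\theta]_j .
\]
This affine function of the ordered bids is a multiple of $g_k$ if and only if
(a) the coefficient of $[\theta]_j$ is zero for all
$j\in N\setminus\{k,k+1\}$, and (b) $T$ vanishes at every constant profile
$(z,\ldots,z)$ at which $g_k$ vanishes.

Condition (a) reads
\[
(j-1)c_{j-1}+(n-j)c_j=\begin{cases}m&\text{if }j=m+1,\\0&\text{otherwise,}\end{cases}
\qquad j\in N\setminus\{k,k+1\}.
\]
Solve the equations $j=1,\ldots,k-1$ in turn for $c_j$, and the equations
$j=n,\ldots,k+2$ in turn for $c_{j-1}$. Each pass gives zeros unless and until it
reaches $j=m+1$. There the first pass would give $c_{m+1}=m/(n-m-1)=b_{m+1}$,
and the second $c_m=1=b_m$. Beyond that point
$c_j/c_{j-1}=-(j-1)/(n-j)=-b_j/b_{j-1}$. So (a) is equivalent to \eqref{eq:A}.

Next, $T(z,\ldots,z)=n\bigl(z(m/n-\sigma)-c_0\bigr)$. Condition (b) concerns
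$z=U$ if $k=0$, all $z$ if $0<k<n$, and $z=L$ if $k=n$. So (b) is equivalent to
\eqref{eq:B}.

Finally, let $T=\lambda g_k$, and take the box from $(L,\ldots,L)$ to
$(U,\ldots,U)$. At a vertex with exactly $j$ bids equal to $U$, the only nonzero
gap is $g_j=U-L$, and $\VCG$ equals $mU$ if $j>m$ and $mL$ otherwise. By
Lemma~\ref{lem:box}, $T$ and $\VCG-mL$ have the same alternating sum. Dividing
by $U-L$ and telescoping with Pascal's rule, we get
\[
(-1)^k\binom nk\lambda=m\sum_{j=m+1}^n(-1)^j\binom nj=(-1)^{m+1}m\binom{n-1}{m},
\]
which gives the sign of $\lambda$.
\end{proof}

We now come to the main argument.

\begin{theorem}\label{thm:oel}
Every OEL mechanism is non-deficit and collectively undominated.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:oel}, the surplus is a positive multiple of $g_k$, where $k$ is
the index. So the mechanism is non-deficit, and any gain $F$ over it vanishes
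wherever $g_k$ does.

Fix a profile $\theta$. Put $h:=[\theta]_k$ and $\ell:=[\theta]_{k+1}$, and let
$H$ be the set of the $k$ highest bidders, with ties broken arbitrarily. Define
the opposite corner of a box by sending each agent across the gap:
\[
a_i:=\ell\ \text{ for } i\in H,\qquad a_i:=h\ \text{ for } i\notin H.
\]
Passing from $\theta$ to a vertex $\theta^S$ creates no new bid above $h$ or below
$\ell$, so
\[
h\ \ge\ [\theta^S]_k\ \ge\ [\theta^S]_{k+1}\ \ge\ \ell .
\]
In $\theta^S$, the agents in the symmetric difference $H\triangle S$ bid at least
$h$, and all others bid at most $\ell$. Suppose that $|S|$ is odd. Then
$|H\triangle S|\ne k$. If $|H\triangle S|>k$, then $[\theta^S]_{k+1}\ge h$, and if
$|H\triangle S|<k$, then $[\theta^S]_k\le\ell$. In both cases $g_k(\theta^S)=0$,
so $F(\theta^S)=0$. Since $F\ge0$, Lemma~\ref{lem:box} gives
\[
0\le F(\theta)\le\sum_{|S|\text{ even}}F(\theta^S)=\sum_{|S|\text{ odd}}F(\theta^S)=0.
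\qedhere
\]
\end{proof}

The proof includes the indices $k=0$ and $k=n$, for which $a=(U,\ldots,U)$ and
$a=(L,\ldots,L)$. As an example, take the Bailey-Cavallo mechanism with one unit
and three agents, so that $k=2$. For $\theta=(5,3,1)$ we have $a=(1,1,3)$. The odd
vertices are $(1,3,1)$, $(5,1,1)$, $(5,3,3)$ and $(1,1,3)$, and at each of them
the second and third highest bids are tied.

For the converse, the weaker notion of undominance is enough.

\begin{theorem}\label{thm:converse}
Every non-deficit anonymous linear Groves mechanism that is individually
undominated is an OEL mechanism.
\end{theorem}

\begin{proof}
The surplus is affine in the ordered bids. Since
$[\theta]_j=L+g_j+\cdots+g_n$ and $1=(g_0+\cdots+g_n)/(U-L)$, we can write it as
\[
T=\lambda_0g_0+\cdots+\lambda_ng_n .
\]
When $j$ agents bid $U$ and the rest bid $L$, we have $T=\lambda_j(U-L)$. So every
$\lambda_j$ is nonnegative.

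Let agents $2,\ldots,n$ bid the points that divide $[L,U]$ into $n$ intervals of
equal length $\delta$. Any bid of agent~1 splits just one of these intervals
(one piece may have length zero), so $g_p+g_q\ge\delta$ whenever $p\ne q$. Hence
$T\ge\delta\min\{\lambda_p,\lambda_q\}$ whatever agent~1 bids. By \eqref{eq:inf},
no two of the $\lambda_j$ are positive. Thus $T=\lambda_kg_k$ for some $k$, with
$\lambda_k\ge0$. By Lemma~\ref{lem:oel}, conditions \eqref{eq:A} and \eqref{eq:B}
hold and $k-m$ is odd.
\end{proof}

Since collective undominance implies individual undominance, the two theorems
together give the full characterization.

\begin{corollary}
For a non-deficit anonymous linear Groves mechanism $\mathbf r$ in a multi-unit
auction with unit demand, the following are equivalent:
\begin{enumerate}
\item $\mathbf r$ is an OEL mechanism,
\item $\mathbf r$ is collectively undominated,
\item $\mathbf r$ is individually undominated.
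\end{enumerate}
\end{corollary}

\section{The public project problem}\label{sec:project}

A project of cost $c>0$ is either built ($d=1$) or not ($d=0$). Agent $i$ has a
type $\theta_i\in[0,c]$ and a cost share $s_i>0$, where $\sum_is_i=c$, and
$v_i(d,\theta_i)=d(\theta_i-s_i)$. Let
\[
W_i:=\sum_{j\ne i}(\theta_j-s_j)
\]
be the net value of the project to the agents other than $i$. It does not depend
on $\theta_i$, and it is positive as soon as one of those agents reports $c$.

Write $x^+:=\max\{x,0\}$. Then $\VCG_i=W_i^+-f(\theta)W_i$. The sum $\sum_iW_i$ is
$n-1$ times the net value to all agents, so efficiency gives
$f(\theta)\sum_iW_i=(\sum_iW_i)^+$. Therefore
\begin{equation}\label{eq:vcg}
\VCG=\sum_iW_i^+-\Bigl(\sum_iW_i\Bigr)^+
=\min\Bigl\{\sum_iW_i^+,\ \sum_i(-W_i)^+\Bigr\}.
\end{equation}
In particular, $\VCG=0$ if all $W_i\ge0$ or all $W_i\le0$.

\subsection{Equal participation costs}

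\begin{theorem}\label{thm:project}
If $s_i=c/n$ for all $i$, then the VCG mechanism is collectively undominated.
\end{theorem}

\begin{proof}
Let $F$ be a gain over VCG. If at least two agents report $c$, then all
$W_j\ge0$, so $F=0$. Hence for $a=(c,\ldots,c)$ only the terms with $|S|\le1$
remain in Lemma~\ref{lem:box}, and
\begin{equation}\label{eq:star}
F(\theta)=\sum_iF(c,\theta_{-i})\qquad\text{for all }\theta.
\end{equation}
We show that each term $F(c,\theta_{-i})$ is zero. If $W_i\ge0$, then all
$W_j\ge0$ at the profile $(c,\theta_{-i})$, and we are done. If $W_i<0$, then at
the profile $(0,\theta_{-i})$ we have $W_j=W_i-\theta_j<0$ for all $j\ne i$,
because the shares are equal. Applying \eqref{eq:star} at that profile gives
$0\le F(c,\theta_{-i})\le F(0,\theta_{-i})=0$.
\end{proof}

\subsection{The general case}

\citet[Theorem~6.7]{GMAC13} show that for $n\ge3$ there are shares for which VCG
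is individually dominated. Formula \eqref{eq:vcg} shows that any unequal shares
will do.

\begin{proposition}
If $n\ge3$ and the shares are not all equal, then the VCG mechanism is
individually dominated.
\end{proposition}

\begin{proof}
Let $s_i<s_j$ and $\varepsilon:=(s_j-s_i)/2$. Let a third agent report
$c-s_i-\varepsilon\in[0,c]$, and let all remaining agents except $i$ report $0$.
Then $W_i=-\varepsilon$ and $W_j=\theta_i+\varepsilon$. By \eqref{eq:vcg},
$\VCG\ge\varepsilon$ for every $\theta_i$, so \eqref{eq:inf} fails.
\end{proof}

\section{Conclusions and future work}

Both undominance theorems of \citet{GMAC13} follow from Walker's identity and the
nonnegativity of the gain. For auctions the box is obtained by moving each
bidder across one gap, and for the public project by moving each agent to the
highest type. In both cases a gain at a given profile is ruled out by inspecting
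finitely many profiles. It would be interesting to know which other collectively
undominated mechanisms admit such finite certificates, and whether boxes can be
used to construct nonlinear ones.

\end{document}
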